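# Hsiang's theorem in infinite dimensions: arbitrary isotropy, and classification and existence of minimal gauge orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon and Paycha proved that an orbit of a free, regularisable isometric action is minimal exactly when its regularised volume is critical. We prove this for arbitrary isotropy and remove most of the analytic hypotheses. We then study the resulting equation for gauge orbits. For a generic metric on any closed manifold of dimension at least two, an orbit is strongly minimal if and only if every holonomy element is a critical point of the adjoint character. In dimension four, for a generic metric in every conformal class, the same condition classifies the orbits that are both heat-kernel and zeta-function minimal. Over a closed oriented surface with any metric, every bundle has a minimal orbit.

## 1. Introduction

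### 1.1 Previous results

Hsiang [Hs] showed that an orbit of a compact isometry group is minimal if and only if its volume is critical among orbits of the same type. In infinite dimensions both notions must be regularised. The following results are known.

* King and Terng [KT] treated loop group orbits. The theory in finite codimension has been developed further, for example in [Ko, Mo]. Gauge orbits over manifolds of dimension at least two have infinite codimension.
* Maeda, Rosenberg and Tondeur [MRT1] defined the zeta-regularised mean curvature of gauge orbits and related it to the regularised volume. In dimension four their definition requires the connection to be Yang–Mills. In [MRT2] they treated orbits of metrics and proved that isolated orbits are minimal.
* Arnaudon and Paycha [AP] proved the most general version that I know. Its published form covers a one-parameter family of regularisations. They assume a free action, a locally constant kernel, a formula for the derivative of the heat trace, locally uniform bounds, and a differentiated heat expansion ((2.1)–(2.5 bis) in the arXiv version). Their proof also uses a differentiable family of eigenbases.

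Theorem A strengthens the theorem of [AP]. Theorems B and C replace its criterion by an explicit classification, and Theorem D is an existence theorem. To my knowledge, no such classification or existence theorem was known.

### 1.2 The general theorem

Let $\mathcal P$ be a Hilbert or Fréchet manifold with a possibly weak metric, a Levi-Civita connection and an exponential map. Let a Lie group with Lie algebra $\mathfrak L$ act smoothly by isometries, not necessarily freely. Let $\tau_p:\mathfrak L\to T_p\mathcal P$ be the infinitesimal action, and let $m_p$ be Ad-invariant inner products on $\mathfrak L$.

Fix $p$ and a vector $X$ normal to its orbit. The shape operator is defined by $\langle S_X\tau u,\tau v\rangle=\langle\nabla_{\tau u}\tau v,X\rangle$. Put
$$p_s=\exp_p(sX),\qquad m_s=m_{p_s},\qquad q_s(u)=\|\tau_{p_s}u\|^2 .$$
A dot denotes $d/ds$ at $s=0$. Our basic hypothesis is:

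**(H)** For small $s$, the norms $m_s$ are equivalent, with completion $H$. The forms $q_s$ are closable, and their closures have a common domain $D$. The functions $m_s(u)$, for $u\in H$, and $q_s(u)$, for $u\in D$, are differentiable at $s=0$. If $B_s=\tau_{p_s}^*\tau_{p_s}$ is the operator of the closed form $q_s$ in $(H,m_s)$, then $e^{-tB_0}$ is trace class for all $t>0$.

Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the eigenvalues of $B_s$. Write $\lambda_n=\lambda_n(0)$, let $(e_n)$ be an orthonormal eigenbasis of $B_0$, and let $k=\dim\ker B_0$. Define
$$h_\varepsilon(X)=\operatorname{tr}\big(S_Xe^{-\varepsilon\tau_p\tau_p^*}\big),\qquad 
w_\varepsilon(s)=-\frac12\sum_{n>k}\int_\varepsilon^\infty e^{-t\lambda_n(s)}\frac{dt}t .$$
If $\dim\ker B_s=k$, then $e^{w_\varepsilon}$ is the preregularised volume of [AP]. Otherwise we have omitted the eigenvalues that move away from zero.

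To remove the cutoff we use a second hypothesis:

**(R)** There are finitely many exponents $\beta\le0$, functions $b_\beta(s)$ differentiable at $0$, and $\delta\in(0,1]$, such that $R_s(t)=\operatorname{tr}e^{-tB_s}-\sum b_\beta(s)t^\beta$ satisfies
$$|R_0(t)|\le Ct^\delta,\qquad |R_s(t)-R_0(t)|\le C|s|t^\delta\qquad(0<t\le1).$$

If $f(\varepsilon)=\sum_{\beta<0}c_\beta\varepsilon^\beta+c'\log\varepsilon+c+o(1)$, put $\operatorname{fp}_\mu f=c-\mu c'$. The value $\mu=0$ gives heat-kernel regularisation, and Euler's constant gives zeta regularisation [AP, Lemma 1.4].

The orbit is **strongly minimal** if $h_\varepsilon=0$ for all $\varepsilon>0$. It is **$\mu$-minimal** if $h^\mu:=\operatorname{fp}_\mu h_\varepsilon$ vanishes.

**Theorem A.**

1. Under (H), $S_X$ is bounded, $w_\varepsilon$ is differentiable at $0$, and
$$h_\varepsilon(X)+\alpha_\varepsilon(X)=-\dot w_\varepsilon,\qquad\text{where }\ \alpha_\varepsilon(X)=\tfrac12\sum_{n>k}e^{-\varepsilon\lambda_n}\dot m(e_n).$$
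2. Under (H) and (R), $\operatorname{fp}_\mu w_\varepsilon(s)$ exists and has derivative $-\operatorname{fp}_\mu(h_\varepsilon+\alpha_\varepsilon)(X)$ at $0$.
3. Suppose that $m_p$ is independent of $p$ and that (H) holds for all normal $X$. Let $K$ be a compact subgroup of the stabiliser of $p$. The orbit is strongly minimal if and only if every $w_\varepsilon$ is critical in the $K$-fixed normal directions. If (R) also holds for all normal $X$, the orbit is $\mu$-minimal if and only if $\operatorname{fp}_\mu w_\varepsilon$ is critical in these directions.

### 1.3 Gauge orbits

Let $(M,g)$ be closed and connected, of dimension $d\ge2$. Let $G$ be compact, connected and semisimple, with inner product $\langle u,v\rangle=-\operatorname{tr}(\operatorname{ad}u\operatorname{ad}v)$ on $\mathfrak g$. Let $P\to M$ be a principal $G$-bundle. The gauge group acts on the smooth connections on $P$, and we use the $L^2$ metrics. Reducible connections are allowed.

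Let $\chi(a)=\operatorname{tr}\operatorname{Ad}a$ be the adjoint character. A connection has **critical holonomy** if every element of its holonomy group is a critical point of $\chi:G\to\mathbb R$. This condition does not involve $g$.

"Generic" means belonging to a residual set in the $C^\infty$ topology. A metric is *bumpy* if no closed geodesic, iterates included, has a nonzero periodic normal Jacobi field. Bumpy metrics are generic [An].

**Theorem B.** For generic $g$, the orbit of a connection is strongly minimal if and only if the connection has critical holonomy. More precisely:

1. A connection with critical holonomy is flat with finite holonomy group, and its orbit is strongly minimal for every metric.
2. For every metric, a connection with strongly minimal orbit is Yang–Mills. For an open dense set of metrics it is flat. If $d=2$, it is flat whenever $g$ has nonconstant curvature.
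3. If $g$ is bumpy, a flat connection with strongly minimal orbit has critical holonomy.

**Theorem C.**

1. Let $d=4$. For generic $g$ in any given conformal class, the following are equivalent for every connection $A$ on $P$:
   * (a) $h_\varepsilon(X)\to0$ as $\varepsilon\to0$, for all $X$;
   * (b) the orbit is both heat-kernel and zeta-function minimal;
   * (c) $A$ is Yang–Mills and its orbit is $\mu$-minimal for some $\mu$;
   * (d) the orbit is strongly minimal;
   * (e) $A$ has critical holonomy.
2. Let $d\ge3$. For generic $g$, a flat connection has a $\mu$-minimal orbit if and only if it has critical holonomy.
3. Let $d\ge6$. For generic $g$, conditions (a), (d) and (e) are equivalent.

In particular, for a generic metric in any conformal class of a four-manifold, no nonflat instanton has a minimal orbit.

**Theorem D.** Let $M$ be a closed oriented surface with any metric. Every principal $G$-bundle over $M$ has an orbit that is $\mu$-minimal for all $\mu$. In positive genus there is an orbit that is strongly minimal for every metric. On $S^2$ there are infinitely many minimal orbits.

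Section 7 shows that genericity cannot be dropped from Theorem B or Theorem C(1). I do not classify the orbits that are $\mu$-minimal for just one $\mu$, and I do not prove C(3) for $d=5$.

## 2. Proof of Theorem A

The first lemma applies to any families of forms satisfying (H).

**Lemma 1.** The form $\dot q$ is bounded on $D$, and $\dot m$ is bounded on $H$. Moreover,
$$\frac d{ds}\Big|_{0}\sum_n f(\lambda_n(s))=\sum_n f'(\lambda_n)\,(\dot q-\lambda_n\dot m)(e_n).\tag{1}$$
Here either $f(\lambda)=e^{-t\lambda}$ and the sums run over $n\le k$ or over $n>k$, or $f(\lambda)=-\frac12\int_\varepsilon^\infty e^{-t\lambda}dt/t$ and they run over $n>k$.

*Proof.* Give $D$ the inner product $q_0+m_0$. Each $q_s$ is bounded on $D$ by the closed graph theorem. For any sequence $s_j\to0$, the bilinear forms $(q_{s_j}-q_0)/s_j$ converge pointwise, by polarisation, so they are uniformly bounded. The same holds for $m_s$ on $H$. Hence
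$$|q_s-q_0|\le C|s|(q_0+m_0),\qquad |m_s-m_0|\le C|s|m_0 .$$
This proves the boundedness assertions. The min–max principle gives, for all $n$,
$$|\lambda_n(s)-\lambda_n|\le C|s|(1+\lambda_n).\tag{2}$$

Represent $q_s+m_s$ and $m_s$ by operators $N_s$ and $M_s$ on $D$, so that $N_0=I$. The numbers $\nu_n(s)=(1+\lambda_n(s))^{-1}$ are the eigenvalues of
$$N_s^{-1/2}M_sN_s^{-1/2}=M_s-\tfrac12\big((N_s-I)M_0+M_0(N_s-I)\big)+O(s^2).$$
Let $\nu=(1+\lambda)^{-1}$ be an eigenvalue of $M_0$, with eigenprojection $\Pi_\nu$. A small self-adjoint perturbation $T$ changes the sum of the eigenvalues near $\nu$ by $\operatorname{tr}(\Pi_\nu T)+O(\|T\|^2)$ [Ka]. The vectors $\sqrt\nu\,e_n$ with $\lambda_n=\lambda$ are orthonormal in $D$. Therefore
$$\frac d{ds}\Big|_0\sum_{\lambda_n=\lambda}\nu_n(s)=\nu\sum_{\lambda_n=\lambda}\big(\dot m-\nu(\dot q+\dot m)\big)(e_n)=-\nu^2\sum_{\lambda_n=\lambda}(\dot q-\lambda\dot m)(e_n).$$
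Each $\nu_n(s)-\nu$ is $O(s)$, so Taylor's formula gives (1) for this cluster of eigenvalues.

By (2), $\lambda_n(s)\ge\lambda_n/2$ for $n>k$ and small $s$. The difference quotients of $f(\lambda_n(s))$ are then bounded by $C(1+\lambda_n)e^{-c\lambda_n}$ for some $c>0$. This is summable, so we may sum over the clusters. ∎

**Part 1.** For $u,v\in\mathfrak L$, the fields $\tau u$ and $\tau v$ are Killing, and their bracket is tangent to the orbit. Thus
$$\dot q(u,v)=2\langle\tau u,\nabla_X\tau v\rangle=-2\langle S_X\tau u,\tau v\rangle .$$
The first equality extends by continuity to $u\in D$. Hence $\dot q(u,\cdot)=0$ for $u\in\ker B_0$. On the orthogonal complement of the kernel, $m_0\le q_0/\lambda_{k+1}$. It follows that $|\dot q(u)|\le C\|\tau_pu\|^2$ on $D$, so $S_X$ is bounded.

The vectors $\lambda_n^{-1/2}\tau_pe_n$, $n>k$, form an orthonormal eigenbasis of $\tau_p\tau_p^*$ on the completed tangent space of the orbit. Therefore
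$$h_\varepsilon(X)=-\sum_{n>k}\frac{e^{-\varepsilon\lambda_n}}{2\lambda_n}\,\dot q(e_n).\tag{3}$$
Now apply (1) with $f'(\lambda)=e^{-\varepsilon\lambda}/(2\lambda)$.

**Part 2.** Put $R'_s(t)=R_s(t)+\sum_{n\le k}(1-e^{-t\lambda_n(s)})$. By (2), it satisfies the bounds in (R). By Lemma 1, it is differentiable at $s=0$ for each $t$. We have
$$w_\varepsilon(s)=w_1(s)-\sum_{\beta<0}b_\beta(s)\frac{1-\varepsilon^\beta}{2\beta}+\frac{b_0(s)-k}2\log\varepsilon-\frac12\int_\varepsilon^1R'_s(t)\frac{dt}t .$$
By dominated convergence, differentiation at $s=0$ commutes with the last integral, also when $\varepsilon=0$. It therefore commutes with $\operatorname{fp}_\mu$.

**Part 3.** Here $\alpha_\varepsilon=0$. We use the averaging argument of [Hs, Pa]. For $u\in\mathfrak L$, the map $X\mapsto\dot q(u)$ is continuous and linear on the normal space. By Banach–Steinhaus, the same holds for $u\in D$, and then for the sum (3).

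The functional $h_\varepsilon$ is $K$-invariant, because $K$ preserves both metrics and $\tau_p$ is equivariant. Hence
$$h_\varepsilon(X)=h_\varepsilon(\bar X),\qquad \bar X=\int_K a_*X\,da.\tag{4}$$
Parts 1 and 2 finish the proof. ∎

If $\ker B_0=\operatorname{Lie}K$, then $\dim\ker B_s=k$ in the $K$-fixed directions. Part 3 then involves only the usual regularised volumes.

**Comparison with [AP].** Suppose that $m$ is fixed and, as in [AP], that the self-adjoint operators $B_s$ have a common domain on which they are Gâteaux differentiable. Uniform boundedness gives $\|(B_s-B_0)(1+B_0)^{-1}\|=O(s)$. Interpolation gives a common form domain and $|q_s-q_0|\le C|s|(q_0+m_0)$. Differentiability of $q_s(u)$ then extends to $D$ by density. With their trace-class assumption, this gives (H). Their (2.4) and (2.5 bis) give (R). The other hypotheses listed in §1.1 are not needed.

## 3. Gauge orbits and flat connections

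For a connection $A$ we have $\tau_A=\pm d_A$ and $B_0=\Delta_A=d_A^*d_A$, acting on sections of $\operatorname{ad}P$. Along $A+sX$,
$$q_s(u)=\|d_Au+s[X,u]\|^2,$$
so (H) holds with $D=H^1$. Heat kernels and their small-time expansions depend smoothly on $(g,A)$ and may be differentiated in parameters [BGV, Chapter 2]. In particular, (R) holds. From now on $K$ is the full stabiliser of $A$. It is compact, with Lie algebra $\ker\Delta_A$.

Define $\operatorname{pr}:\operatorname{End}\mathfrak g\to\mathfrak g$ by $\langle\operatorname{pr}T,u\rangle=\operatorname{tr}(T\operatorname{ad}u)$. This map is equivariant, and
$$\operatorname{pr}(T^*)=-\operatorname{pr}T,\qquad\operatorname{pr}(\operatorname{ad}u)=-u .$$
Put $c(a)=\operatorname{pr}(\operatorname{Ad}a)$. This is the gradient of $\chi$ at $a$, translated to $\mathfrak g$. It satisfies $c(a^{-1})=-c(a)$.

Let $E_t(x,y)$ be the heat kernel of $\Delta_A$, and define the $\operatorname{ad}P$-valued one-form
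$$J_t(x)=\operatorname{pr}\big(\nabla_xE_t(x,y)|_{y=x}\big).$$
Since $\dot q(e)=2\int\langle d_Ae,[X,e]\rangle$, formulas (1) and (3) give
$$\partial_X\operatorname{tr}e^{-t\Delta_A}=2t\int_M\langle J_t,X\rangle,\qquad 
h_\varepsilon(X)=\frac12\int_\varepsilon^\infty\partial_X\operatorname{tr}e^{-t\Delta_A}\,\frac{dt}t.\tag{5}$$

We use (5) to define $h_\varepsilon(X)=-\dot w_\varepsilon$ for all $X\in\Omega^1(\operatorname{ad}P)$. By gauge invariance, this extension vanishes on vectors tangent to the orbit, and (4) still holds. Thus **the orbit is strongly minimal if and only if $J_t=0$ for all $t>0$.**

Suppose that $A$ is flat, with holonomy representation $\rho$. Let $p_t$ be the scalar heat kernel of the universal cover $\tilde M$. Then $E_t(x,y)=\sum_\gamma p_t(x,\gamma y)\operatorname{Ad}\rho(\gamma)$, so
$$J_t(x)=\sum_{\gamma\in\pi_1M}d_xp_t(x,\gamma y)|_{y=x}\otimes c(\rho(\gamma)).\tag{6}$$

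### Proof of B(1)

The Hessian of $\chi$ at the identity is the Killing form, so the identity is an isolated critical point. A subgroup consisting of critical points is therefore discrete, and hence finite. So $A$ is flat, and every term of (6) vanishes. ∎

### Proof of B(3)

We use two standard facts on $\tilde M$.

* For every $\delta>0$ there are $C,N$ such that, for $t\le1$,
$$|d_xp_t(x,y)|\le Ct^{-N}e^{-\operatorname{dist}(x,y)^2/((4+\delta)t)} .$$
This follows from the Gaussian bound of [LY] and interior parabolic estimates.
* Off the cut locus, $p_t=(4\pi t)^{-d/2}e^{-\operatorname{dist}^2/4t}(u_0+o(1))$ locally uniformly, with $u_0>0$ smooth [Mol]. Interior estimates on parabolic cylinders of radius $t$ then give $t\,d_x\log p_t\to-\frac14d_x\operatorname{dist}^2$.

The idea of detecting holonomy on closed geodesics comes from trace formulas; see [DG, CL].

Suppose that $\Sigma=\{\gamma:c(\rho(\gamma))\ne0\}$ is nonempty. It is invariant under conjugation and inversion, and contains no element equal to its inverse. Let $L>0$ be the least length of a loop whose free homotopy class lies in $\Sigma$. This minimum is attained, and every minimiser is a closed geodesic. Let $\sigma$ be a minimiser, with unit speed.

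A bumpy metric has finitely many closed geodesics of length $L$, up to reparametrisation. They have finitely many crossing points. We may therefore choose $x=\sigma(0)$ so that $\sigma$ and its reverse are the only closed geodesics of length $L$ starting at $x$. Lift $x$ to $\tilde x$, and let $\gamma\in\Sigma$ be the class of $\sigma$. Then:

* there is $L'>L$ with $\operatorname{dist}(\tilde x,\gamma'\tilde x)\ge L'$ for all $\gamma'\in\Sigma\setminus\{\gamma,\gamma^{-1}\}$;
* the minimising geodesics from $\tilde x$ to $\gamma^{\pm1}\tilde x$ are unique, with initial velocities $\pm\dot\sigma(0)$.

The endpoints of these geodesics are not conjugate. Indeed, the index form of $\sigma$ is nonnegative on periodic $H^1$ fields. A Jacobi field vanishing at both ends is a normal periodic $H^1$ field on which the index form is zero. It therefore lies in the null space, so it is a smooth periodic Jacobi field. It vanishes because $g$ is bumpy.

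Thus $\gamma^{\pm1}\tilde x$ lie outside the cut locus of $\tilde x$. Also $p_t(\tilde x,\gamma\tilde x)=p_t(\tilde x,\gamma^{-1}\tilde x)$. In (6), both the initial velocity and $c$ change sign under $\gamma\mapsto\gamma^{-1}$, so these two terms add. Orbits of $\pi_1M$ grow at most exponentially, so for $L<L''<L'$ we obtain
$$J_t(\tilde x)=\frac Lt\,p_t(\tilde x,\gamma\tilde x)\Big(\dot\sigma(0)^\flat\otimes c(\rho(\gamma))+o(1)\Big)+O\big(e^{-(L'')^2/4t}\big).$$
This is nonzero for small $t$. ∎

Since $c(1)=0$, the first estimate also shows that $J_t=O(t^\infty)$ for every flat connection and every metric. Hence $h^\mu$ is independent of $\mu$ when $A$ is flat.

## 4. The local obstruction: proof of B(2)

### 4.1 Two differential equations

Write $\operatorname{tr}e^{-t\Delta_A}\sim\sum_ja_{2j}t^{j-d/2}$. Let $F$ be the curvature of $A$ and $\Omega=\operatorname{ad}F$. We sum over repeated indices, with the convention $R_{1212}=1$ on the unit sphere.

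By Gilkey's formulas [Gi; V, §4.1], the densities of $a_0$ and $a_2$ do not depend on $A$. The $A$-dependent parts of the densities of $a_4$ and $a_6$ are $(4\pi)^{-d/2}$ times, respectively,
$$\tfrac1{12}\operatorname{tr}\Omega_{ij}\Omega_{ij}\tag{7}$$
and
$$\begin{aligned}\tfrac1{360}\operatorname{tr}\big(&8\Omega_{ij;k}\Omega_{ij;k}+2\Omega_{ij;j}\Omega_{ik;k}+12\Omega_{ij;kk}\Omega_{ij}-12\Omega_{ij}\Omega_{jk}\Omega_{ki}\\&+6R_{ijkl}\Omega_{ij}\Omega_{kl}-4\mathrm{Ric}_{jk}\Omega_{jn}\Omega_{kn}+5\,\mathrm{scal}\,\Omega_{ij}\Omega_{ij}\big).\end{aligned}$$

The Bianchi identity and the Weitzenböck formula give, up to a cubic term in $F$,
$$\int\langle F_{ij;k},F_{ij;k}\rangle=\int\Big(2|d_A^*F|^2-2\mathrm{Ric}_{jk}\langle F_{jn},F_{kn}\rangle+R_{ijkl}\langle F_{ij},F_{kl}\rangle\Big).$$
So the $A$-dependent part of $a_6$ is a nonzero constant times
$$\int\Big(-6|d_A^*F|^2+\langle(\mathcal RF)_{ij},F_{ij}\rangle+\text{cubic in }F\Big),$$
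where $\mathcal R$ is the symmetric operator
$$(\mathcal RF)_{ij}=2R_{ijkl}F_{kl}+2\mathrm{Ric}_{ik}F_{kj}+2\mathrm{Ric}_{jk}F_{ik}+5\,\mathrm{scal}\,F_{ij}.$$

A connection that is critical for both $a_4$ and $a_6$ therefore satisfies
$$d_A^*F=0,\tag{8}$$
$$d_A^*\big(\mathcal RF+Q(F)\big)=0.\tag{9}$$
Here $Q(F)$ is a universal quadratic expression built from $F$, the bracket and the metric. By (5), strong minimality implies (8) and (9).

If $d=2$, equation (8) says that $F$ is parallel, so $Q(F)$ is parallel too. Since $\mathcal RF=9\,\mathrm{scal}\,F$, equation (9) forces $F=0$ or constant curvature. The next proposition completes the proof of B(2).

### 4.2 A dimension count

**Proposition 2.** For an open dense set of metrics on $M$, every smooth local solution of (8) and (9) is flat.

*Proof.* The idea is that the $N$-jet of a Yang–Mills field has only $O(N^{d-1})$ free parameters, while (9) imposes about $N^d/d!$ conditions on the metric. Work in coordinates near $0\in\mathbb R^d$, and suppose that $F(0)\ne0$.

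*Step 1: the free data of $A$.* Choose a gauge with $A_1=0$. For $l\ge2$, the coefficient of $\partial_1^2A_b$ in $\nabla_iF^{il}=0$ is
$$g^{11}g^{lb}-g^{1l}g^{1b}\qquad(l,b\ge2).$$
This matrix is positive definite, so we can solve for $\partial_1^2A$. Differentiate, and use induction on the total order and on the number of $\partial_1$-derivatives. Every derivative of $A$ at $0$ of order $n\le N$ is then a fixed rational function of the $(n-1)$-jet of $g$ and of
$$\mathbf y=(\partial^\alpha A(0))_{\alpha_1\le1,\ |\alpha|\le N}.$$
The denominators never vanish, and $\mathbf y$ has $O(N^{d-1})$ components.

*Step 2: the highest derivatives of $g$.* Equation (9) involves two derivatives of $A$ and three of $g$. By the contracted Bianchi identities, the terms of $\nabla_i(\mathcal RF)_{ij}$ that contain third derivatives of $g$ are
$$6\big(\nabla_k\mathrm{Ric}_{jl}+\delta_{jl}\nabla_k\mathrm{scal}\big)F_{kl}.\tag{10}$$
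Freeze the coefficients at $0$, and take the metric variation $2f\,g(0)$. In coordinates orthonormal at $0$, the top-order variations are
$$\delta\mathrm{Ric}_{jl}=-(d-2)f_{jl}-f_{ii}\delta_{jl},\qquad\delta\,\mathrm{scal}=-2(d-1)f_{ii}.$$
Since $F$ is skew, (10) changes by
$$-6(2d-1)f_{iik}F_{kj}(0).$$
Some scalar component of this is a nonzero homogeneous constant-coefficient operator of order three in $f$. Such an operator maps the homogeneous polynomials of degree $n$ onto those of degree $n-3$, because its transpose is multiplication by a nonzero polynomial.

*Step 3: counting.* Substitute Step 1 into the derivatives of (9) at $0$ of order at most $N-3$. Together with $F(0)\neq0$, these equations define a semialgebraic set $\mathcal Z_N$ of pairs $(j^Ng(0),\mathbf y)$.

Let $3\le n\le N$, and fix $\mathbf y$ and the $(n-1)$-jet of $g$. The equations obtained by differentiating $n-3$ times are affine in the $n$th derivatives of $g$. By Step 2, their rank is at least $\binom{n+d-4}{d-1}$. Summing over $n$ gives
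$$\operatorname{codim}\mathcal Z_N\ge\binom{N+d-3}{d}.$$

Let $Z_N$ be the closure of the projection of $\mathcal Z_N$ to the space of $N$-jets of metrics. Projection and closure preserve semialgebraic sets and do not increase dimension. Hence
$$\operatorname{codim}Z_N\ge\binom{N+d-3}{d}-O(N^{d-1}),$$
which exceeds $d$ for large $N$.

Fix such an $N$, and cover $M$ by finitely many compact coordinate balls. The set $Z_N$ is closed and is a finite union of submanifolds of codimension greater than $d$. By Thom's jet transversality theorem, the metrics whose coordinate jets avoid $Z_N$ on all these balls form an open dense set. For these metrics, $F$ vanishes at every point. ∎

Theorem B follows from its three parts and the genericity of bumpy metrics.

## 5. Conformal variations: proof of Theorem C

### 5.1 The mixed second variation

Fix $(g,A)$ and let $k=\dim\ker\Delta_A$. For nearby pairs, let $w$ be $\operatorname{fp}_0w_\varepsilon$, with the lowest $k$ eigenvalues omitted. This function is smooth, because the gap above those eigenvalues persists. At each nearby pair whose kernel has dimension $k$, we have $h^0(X)=-\partial_Xw$.

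Let $\mathfrak h\subset\operatorname{ad}P$ be the parallel subbundle fixed by $K$. In §§5.1–5.2 we take $X\in\Omega^1(\mathfrak h)$. The kernel of $\Delta_{A+sX}$ is then the same space of parallel sections for all small $s$ and all metrics.

Let $\partial_\varphi$ denote differentiation along $e^{2s\varphi}g$, and let $\Delta=d^*d$ on functions. For an eigenfunction $e$ we have $|d_Ae|^2=\lambda|e|^2-\frac12\Delta|e|^2$. Under the conformal variation, therefore,
$$(\dot q-\lambda\dot m)(e)=\int\varphi\big((d-2)|d_Ae|^2-d\,\lambda|e|^2\big)=-\int\varphi\Big(2\lambda|e|^2+\frac{d-2}2\Delta|e|^2\Big).$$
Insert this in (1), differentiate in the direction $X$, and take finite parts. With $\kappa_t(y)=\partial_X\operatorname{tr}E_t(y,y)$, we get
$$-\partial_\varphi\partial_Xw=\int_M\varphi\,u_X,\qquad 
u_X=\operatorname{fp}_0\kappa_\varepsilon+\frac{d-2}4\Delta v_X,\qquad v_X=\operatorname{fp}_0\int_\varepsilon^\infty\kappa_t\,dt.\tag{11}$$
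The functions $u_X$ and $v_X$ are smooth.

Let $\Pi$ be the kernel of the projection onto $\ker\Delta_A$. Put $E'_t=E_t-\Pi$, and let $\Gamma=\int_0^\infty E'_t\,dt$ be the Green kernel. Since $X$ commutes with the parallel sections, Duhamel's formula gives
$$\int_\varepsilon^\infty\kappa_t(y)\,dt=2\iint_{\substack{t,t'>0\\t+t'>\varepsilon}}\int_M\big\langle\operatorname{pr}\big(\nabla_xE'_t(x,y)\,E'_{t'}(x,y)^*\big),X(x)\big\rangle\,dx\,dt\,dt'.\tag{12}$$
For $y\notin\operatorname{supp}X$, it follows that $\operatorname{fp}_0\kappa_\varepsilon(y)=0$ and
$$v_X(y)=2\int_M\langle j(x,y),X(x)\rangle\,dx,\qquad j=\operatorname{pr}(\nabla_x\Gamma\;\Gamma^*).\tag{13}$$
By equivariance, $j(x,y)\in T_x^*M\otimes\mathfrak h_x$.

### 5.2 Infinite rank

Below, $r=\operatorname{dist}(x,y)$, and $z=x-y$ in normal coordinates.

**Lemma 3.** If $d=4$ and $A$ is not flat, the map $X\mapsto u_X$ has infinite rank.

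*Proof.* We first show that (13) holds for all $y$. Near the diagonal, let $U(x,y)$ be parallel transport along the short geodesic. Then $\nabla_xU=O(r)$. The heat expansion gives $E'_t=\epsilon_tU+T_t$, where $\epsilon_t$ is the scalar leading term, cut off to $t\le1$. The integrals over $t\in(0,\infty)$ of
$$|\epsilon_t|,\qquad|d\epsilon_t|,\qquad|T_t|,\qquad|\nabla T_t|$$
are respectively $O(r^{-2})$, $O(r^{-3})$, $O(|\log r|)$ and $O(r^{-1})$.

The scalar term $\epsilon_{t'}\,d\epsilon_t\,UU^*$ in (12) is killed by $\operatorname{pr}$. The absolute values of the other terms integrate in $(t,t')$ to $O(r^{-3}|\log r|)$, which is integrable on $M$. Dominated convergence gives (13).

Next we find the leading singularity of $j$. The Hadamard expansion is
$$\Gamma=\psi U+V\log r+W,\qquad\psi=\frac{u_0}{4\pi^2r^2},$$
where $V,W$ are smooth and $u_0$ is a smooth symmetric scalar function with $u_0(y,y)=1$. Since $\Gamma$ is self-adjoint, $V(y,y)$ and $W(y,y)$ are symmetric, so $\operatorname{pr}$ kills them. In the radial gauge centred at $y$, we have $U=I$ and $A_l=\frac12z_iF_{il}(y)+O(r^2)$. Hence
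$$j_l=-\tfrac12\psi^2z_iF_{il}+O(r^{-2}|\log r|).$$

The kernel $j$ has a differentiable expansion in homogeneous terms times powers of $\log r$. So $X\mapsto v_X$ is pseudodifferential of order $-1$, and its principal part comes from the displayed term.

For $\psi_0=(4\pi^2|z|^2)^{-1}$ we have $\psi_0^2z_i=-\partial_i\psi_0/(8\pi^2)$. Put $\mathcal TX=\langle F_{il},\nabla_iX_l\rangle$. Integration by parts in (13) shows that, modulo an operator of order less than one,
$$\Delta v_X\equiv-\frac{\mathcal TX}{8\pi^2}.$$
By (7), $\operatorname{fp}_0\kappa_\varepsilon=-\mathcal TX/(48\pi^2)$. The two contributions to (11) have the same sign, and
$$u_X\equiv-\frac{\mathcal TX}{12\pi^2}.$$
The curvature takes values in $\mathfrak h$, so $\mathcal T$ has a nonzero principal symbol on $\Omega^1(\mathfrak h)$. Therefore $X\mapsto u_X$ is not compact from $H^1$ to $L^2$, and it has infinite rank. ∎

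**Lemma 4.** If $d\ge3$ and $A$ is flat without critical holonomy, the map $X\mapsto u_X$ has infinite rank.

*Proof.* Lift to $\tilde M$, use a parallel trivialisation, and put $\eta=\operatorname{pr}\Gamma$. Then $\eta(y,x)=-\eta(x,y)$. The kernel $\Pi$ is a constant symmetric matrix, so
$$\Delta_x\eta(\cdot,y)=\sum_\gamma c(\rho(\gamma))\,\delta_{\gamma y}.$$
Thus $\eta$ is smooth near the diagonal, harmonic there in each variable, and zero on the diagonal. It has a pole at some $\gamma y$. A nonzero harmonic function on a connected manifold cannot vanish to infinite order [Ar]. So $\eta(\cdot,y)$ vanishes to finite order at $y$.

Let $n\ge1$ be the least such order, attained at $x_0$. Then $\eta$ vanishes to order at least $n$ along the whole diagonal. Its leading Taylor term at $(x_0,x_0)$ is therefore $Y(x-y)$, where $Y\ne0$ is a $\mathfrak g$-valued homogeneous harmonic polynomial of degree $n$.

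Near the diagonal, $\Gamma-\Gamma_0I$ is smooth, where $\Gamma_0\sim C_dr^{2-d}$ is the scalar Green kernel of $M$. Hence $j=\Gamma_0\,d_x\eta-\eta\,d_x\Gamma_0+\text{smooth}$. At $x=x_0$ this gives
$$j(x_0,y)=C_d\,j_0(z)+o(r^{n+1-d})+\text{smooth},\qquad 
j_0=r^{2-d}dY+(d-2)r^{-d}\,Y\,z^\flat.\tag{14}$$

Suppose that the functions $u_X$ span a finite-dimensional space $\mathcal U\subset C^\infty(M)$. Let $X$ approach a point mass at $x_0$ in (11) and (13). Outside any ball about $x_0$, each component of $\Delta_yj(x_0,y)$ then agrees with an element of $\mathcal U$. Restriction to the complement of a sufficiently small ball is injective on $\mathcal U$, so this element does not depend on the ball. Hence $\Delta_yj(x_0,y)$ extends smoothly across $x_0$.

Since $j=O(r^{2-d})$, it follows that $j(x_0,\cdot)=a\,\Gamma_0(x_0,\cdot)+\text{smooth}$ near $x_0$, for a constant vector $a$. We compare this with (14).

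If $n=1$, then $Yz^\flat/r^2$ is constant. This is impossible for a nonzero linear $Y$.

If $n\ge2$, then $a=0$, and $j_0$ must be a polynomial. Contracting with $z$ shows that $(n+d-2)r^{2-d}Y$ is a polynomial. Squaring a component and using the irreducibility of $r^2$, we find that $r^2$ divides $Y$. But no nonzero harmonic polynomial is divisible by $r^2$. ∎

### 5.3 Transversality

The next argument is a standard infinite-rank transversality argument; compare [He].

**Proposition 5.** Consider either of the following cases:

* $d\ge3$, $\mathcal M$ is the space of all metrics, and $\mathcal C$ is the set of flat connections;
* $d=4$, $\mathcal M$ is a conformal class, and $\mathcal C$ is the set of Yang–Mills connections.

For generic $g\in\mathcal M$, every $A\in\mathcal C$ with $h^0=0$ has critical holonomy.

*Proof.* In both cases $\mathcal C$ is independent of $g\in\mathcal M$. Let $\mathcal B_k$ be the set of pairs $(g,A)\in\mathcal M\times\mathcal C$ such that $h^0=0$, $\dim\ker\Delta_A=k$, and the holonomy is not critical. Each $\mathcal B_k$ is second countable. It suffices to show that each $(g_0,A_0)\in\mathcal B_k$ has a neighbourhood in $\mathcal B_k$ whose projection to $\mathcal M$ is nowhere dense.

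Every connection in $\mathcal C$ near $A_0$ is gauge equivalent to $A_0+a$, with $a$ small and $d_{A_0}^*a=0$. Then, using the metric $g_0$,
$$\Psi(a):=d_{A_0+a}^*F_{A_0+a}+d_{A_0}d_{A_0}^*a=0 .$$
The linearisation $\Psi'(0)$ is elliptic and self-adjoint. By the implicit function theorem and elliptic regularity, the small solutions of $\Psi(a)\in\ker\Psi'(0)$ form a smooth finite-dimensional family of smooth connections. Write it as $A_\zeta$, with $\zeta$ near $0$ in $\mathbb R^N$.

By Lemmas 3 and 4, we can choose $\varphi_1,\dots,\varphi_{N+1}$ and $X_1,\dots,X_{N+1}$ so that the matrix $(\partial_{\varphi_i}\partial_{X_l}w)$ is invertible at $(g_0,A_0)$. For $\xi\in\mathbb R^{N+1}$, define
$$\Phi_g(\xi,\zeta)=\Big(\partial_{X_l}w\big(e^{2\sum\xi_i\varphi_i}g,\,A_\zeta\big)\Big)_{l=1}^{N+1}.$$
There are a neighbourhood $\mathcal O$ of $g_0$ and a closed ball $\mathbb B$ about $\zeta=0$ such that $\partial_\xi\Phi_g$ is invertible for $g\in\mathcal O$, $\zeta\in\mathbb B$ and small $\xi$. For each such $g$, these zeros of $\Phi_g$ lie in an $N$-dimensional manifold. Their projection to $\xi$-space $\mathbb R^{N+1}$ has measure zero.

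Since $\Phi_g(\xi,\zeta)=\Phi_{e^{2\sum\xi_i\varphi_i}g}(0,\zeta)$, the set
$$\{g\in\mathcal O:\Phi_g(0,\zeta)=0\text{ for some }\zeta\in\mathbb B\}$$
has empty interior. It is closed in $\mathcal O$, and it contains the projection of a neighbourhood of $(g_0,A_0)$ in $\mathcal B_k$. ∎

### 5.4 Proof of Theorem C

For every metric, (e) implies (d) by B(1), and (d) implies (a) and $\mu$-minimality for all $\mu$.

If $d=4$, formula (5) gives
$$h_\varepsilon(X)=-\tfrac12(\partial_Xa_4)\log\varepsilon+h^0(X)+o(1).$$
By (7), each of (a), (b) and (c) says exactly that $A$ is Yang–Mills and $h^0=0$. The second case of Proposition 5 proves part 1.

The first case proves part 2, because $h^\mu=h^0$ for flat connections.

If $d\ge6$, condition (a) and formula (5) force $\partial_Xa_4=\partial_Xa_6=0$ and $h^0(X)=0$ for all $X$. For generic $g$, Proposition 2 shows that $A$ is flat, and part 2 gives (e). ∎

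## 6. Surfaces: proof of Theorem D

Bundles over a closed oriented surface are classified by $\pi_1G$, a central subgroup of the compact universal cover $\tilde G$. The class of a flat bundle is the product of the commutators of lifts of its standard holonomies, up to an orientation convention.

**Positive genus.** We use almost commuting pairs, which are studied in [BFM]. Fix $\omega\in\pi_1G$. Every element of a compact connected semisimple group is a commutator [Go]. So there are $a,b\in\tilde G$ with $aba^{-1}b^{-1}=\omega$. The operators $\operatorname{Ad}a$ and $\operatorname{Ad}b$ commute. Choose the pair so that their common fixed subalgebra $\mathfrak l$ has maximal dimension.

We claim that $\mathfrak l$ has trivial centre. Suppose that $u\ne0$ is central in $\mathfrak l$. The operators $\operatorname{ad}u$, $\operatorname{Ad}a$ and $\operatorname{Ad}b$ commute, and $\operatorname{ad}u\ne0$. So they have a common eigenvector $v\in\mathfrak g_{\mathbb C}$, with eigenvalues $i\beta\ne0$, $e^{i\theta}$ and $e^{i\theta'}$. The pair
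$$a\exp(-\theta u/\beta),\qquad b\exp(-\theta'u/\beta)$$
has commutator $\omega$ and fixes both $\mathfrak l$ and $v$. Since $[u,v]\neq0$, we have $v\notin\mathfrak l_{\mathbb C}$. This contradicts maximality and proves the claim.

Now let $x$ belong to the group generated by $a$ and $b$. By equivariance, $c(x)$ is fixed by $\operatorname{Ad}a$, by $\operatorname{Ad}b$ and by $\operatorname{Ad}\exp\mathfrak l$. It therefore lies in the centre of $\mathfrak l$, so it is zero.

Send the first pair of standard generators of $\pi_1M$ to the images of $a,b$ in $G$, and send the other generators to $1$. This defines a flat connection with critical holonomy on the bundle of class $\omega$. By B(1), its orbit is strongly minimal for every metric.

**The sphere.** When $d=2$, the densities of $a_0$ and $a_2$ are independent of $A$. So $h^\mu=h^0$, and $u_X=0$ in (11). Together with (4), this shows that $h^0$ is conformally invariant, which is a form of Polyakov's anomaly formula. By uniformisation, we may take $g$ round.

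Every class in $\pi_1G$ is represented by infinitely many nonconjugate homomorphisms $\ell:U(1)\to G$. Give $SU(2)\times_\ell G\to S^2$ the connection induced by the Hopf connection.

The form $J_t$ is invariant under $SU(2)$ and under the gauge transformations given by $\ell(U(1))$. The isotropy group of a point $x$ in $SU(2)$ acts on the fibre through $\ell(U(1))$. It therefore fixes the values of $J_t(x)$, while it rotates $T_xS^2$. Hence $J_t(x)=0$.

These orbits are thus strongly minimal for the round metric, and minimal for every conformal metric. Nonconjugate homomorphisms give nonconjugate curvatures, and hence distinct orbits. ∎

## 7. Examples

**Rank one.** For $G=SU(2)$ or $SO(3)$ we have $\chi=1+2\cos\theta$, where $\theta$ is the rotation angle. Critical holonomy means that the adjoint holonomy is conjugate to a subgroup of the diagonal $\mathbb Z_2\times\mathbb Z_2\subset SO(3)$. This includes the irreducible $SU(2)$-connections whose holonomy is the quaternion group of order eight.

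**Orbits that are not isolated.** Let $\Lambda$ be a finite nonabelian quotient of $\pi_1M$, of order $n$. Its regular representation defines a flat $PU(n)$-connection. Here $\chi(U)=|\operatorname{tr}U|^2-1$, and every nonidentity element of $\Lambda$ has trace zero, so it minimises $\chi$. The orbit is therefore strongly minimal for every metric.

Conjugation by an element of the stabiliser multiplies the representing matrices by a one-dimensional character of $\Lambda$. It thus fixes the matrices of $[\Lambda,\Lambda]$, so $\mathfrak h\ne0$. The orbit is not isolated among orbits of its type, and its minimality does not follow from the isolation criterion.

**Genericity is needed.** The connections on the round $S^2$ in Section 6 are strongly minimal, and they are nonflat when $\ell$ is nontrivial. The Levi-Civita connection on $\Lambda^2_+$ of the round $S^4$ is another example. The geodesic symmetry at $x$ acts by $-1$ on $T_xS^4$ and trivially on the fibre, so $J_t(x)=0$.

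**Minimal does not imply strongly minimal.** On $S^2$ with nonconstant curvature, the nonflat orbits of Theorem D are $\mu$-minimal for every $\mu$. By B(2), none is strongly minimal.

## References

* [An] D. V. Anosov, *On generic properties of closed geodesics*, Math. USSR-Izv. 21 (1983).
* [AP] M. Arnaudon, S. Paycha, *Regularisable and minimal orbits for group actions in infinite dimensions*, Comm. Math. Phys. 191 (1998), 641–662; arXiv:dg-ga/9512012.
* [Ar] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).
* [BFM] A. Borel, R. Friedman, J. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002).
* [BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
* [CL] M. Cekić, T. Lefeuvre, *The holonomy inverse problem*, arXiv:2105.06376.
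* [DG] J. J. Duistermaat, V. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. 29 (1975).
* [Gi] P. Gilkey, *The spectral geometry of a Riemannian manifold*, J. Differential Geom. 10 (1975).
* [Go] M. Gotô, *A theorem on compact semi-simple groups*, J. Math. Soc. Japan 1 (1949).
* [He] D. Henry, *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations*, Cambridge Univ. Press, 2005.
* [Hs] W.-Y. Hsiang, *On the compact homogeneous minimal submanifolds*, Proc. Nat. Acad. Sci. USA 56 (1966).
* [Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
* [Ko] N. Koike, *Isoparametric submanifolds in Hilbert spaces and holonomy maps*, arXiv:2206.12566.
* [KT] C. King, C.-L. Terng, *Volume and minimality of submanifolds in path space*, in Global Analysis in Modern Mathematics, Publish or Perish.
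* [LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).
* [Mo] M. Morimoto, *Austere and arid properties for PF submanifolds in Hilbert spaces*, arXiv:1912.08037.
* [Mol] S. A. Molchanov, *Diffusion processes and Riemannian geometry*, Russian Math. Surveys 30 (1975).
* [MRT1] Y. Maeda, S. Rosenberg, P. Tondeur, *The mean curvature of gauge orbits*, in Global Analysis in Modern Mathematics, Publish or Perish.
* [MRT2] Y. Maeda, S. Rosenberg, P. Tondeur, *Minimal orbits of metrics*, J. Geom. Phys. 23 (1997).
* [Pa] R. Palais, *The principle of symmetric criticality*, Comm. Math. Phys. 69 (1979).
* [V] D. Vassilevich, *Heat kernel expansion: user's manual*, Phys. Rep. 388 (2003).
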